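\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{ratecond}{Condition $1^{(k,C)}$}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\wh}{\widehat}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\dto}{\xrightarrow{d}}

\title{Oracle-Efficient Federated Causal Inference under Partial Effect-Measure Transportability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A source site may share the conditional treatment effect of a target site for some patients and not for others. For any smooth effect measure, we study how much of this information can be recovered when the compatible sites and subgroups are unknown. We first construct a federated estimator that attains the semiparametric efficiency bound of an oracle who knows the compatible sites, with no rate condition at the other sites. For the usual effect measures this bound is strictly below the variance obtained by Cao and Yang (2025). We then reach the stronger oracle who knows the compatible region of each site, without margin or separation conditions. If the regions are open up to null sets, its bound is attained within any factor $1+\varepsilon$ along all sample sizes. It is attained exactly outside a set of sample sizes whose harmonic sum can be made to grow arbitrarily slowly. None of these qualifications can be dropped: for every estimator, exact efficiency fails at some fixed distribution along a set with infinite harmonic sum, and for arbitrary measurable regions no gain over the target-only analysis can be guaranteed.
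\end{abstract}

\section{Introduction}
A single hospital or study often has too few patients to estimate a treatment effect precisely. Other sites can help, even when they release only fitted models and aggregates. They help to the extent that the conditional effect, on a chosen scale, is the same there as at the target \citep{colnet}. Agreement is seldom known in advance, and it need not be all or nothing. A site that treats its oldest patients differently may still be informative about everyone else.

When the agreement is known, the efficiency theory is well developed. \citet{su} treat several source trials, \citet{wang} treat relative effect measures, and \citet{li} characterizes the tangent space under general restrictions on outcome means. A recent preprint studies borrowing under exchangeability of conditional functionals \citep{ebe}. When the agreement is unknown, federated methods weight or select whole sites \citep{han,liu}. Outside the federated setting, \citet{gao} and \citet{yang26} select individual external controls. \citet{aks} and \citet{yao} study minimax risk under local discrepancies.

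The closest work is that of \citet{cy}. They derive the efficient influence function (EIF) of the treated mean when several sites share a conditional risk ratio (RR). Their final result, Theorem 8, states that a weighting and selection procedure performs as if the compatible sites were known. Two sources of information remain unused there. The control mean is estimated from the target alone, although the shared effect is informative about it too. In addition, a site that disagrees with the target on any subgroup is discarded entirely.

We recover both. The ideal result would be one estimator that, at every distribution, performs as well as an oracle who knows on which covariate values each site is compatible. We prove that this statement is false, and we prove versions of it that are sharp in the senses listed in Table~\ref{tab}. The variances in the table are defined in \S\ref{sec:eif} and \S\ref{sec:fed}.

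\begin{table}[h]
\centering\small
\caption{Attainable and unattainable oracle variances. A thin set of sample sizes is one whose harmonic sum grows at a prescribed, arbitrarily slow rate.}
\label{tab}
\begin{tabular}{llll}
\toprule
Compatible regions & Sample sizes & Attained & Impossible (Theorem \ref{thm:neg})\\
\midrule
arbitrary & all & site-level oracle (Theorem \ref{thm:fixed}) & \\
open & all & $(1+\varepsilon)\V(Z)$ (Theorem \ref{thm:eps}) & $\varepsilon=0$\\
open & off a thin set & $\V(Z)$ (Theorem \ref{thm:exact}) & finite harmonic sum\\
arbitrary & off a thin set & at most $\V(Z^\infty)$ (Theorem \ref{thm:exact}) & $\V(Z)$\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are borrowed. The EIF in Theorem~\ref{thm:eif} is a projection of the kind described by \citet{li}. For known compatibility it overlaps with the work cited above, and we include it as the benchmark. The estimator combines control variates \citep{yd}, moment selection \citep{andrews} and cross-fitting \citep{dml}. Estimators with an oracle property are known to behave badly along sequences of distributions \citep{lp}. Our negative results concern a single fixed distribution and all estimators, in the spirit of \citet{rb} and \citet{dp}. Their proofs use the testing argument of \citet{bahadur} and a universal least favourable submodel \citep{vg}. To our knowledge, Theorems \ref{thm:eps}--\ref{thm:neg} have no counterpart in the literature on data fusion.

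\section{Notations, assumptions and preliminaries}
We observe $n$ independent copies of $O=(X,S,A,Y)\sim P$. Here $X\in\R^d$ is a covariate vector, $S\in\{0,\dots,K\}$ is the site, $A\in\{0,1\}$ is the treatment and $Y=Y(A)$ is the outcome. The number $K$ is fixed and site $0$ is the target. Let $\alpha=\pr(S=0)>0$, let $n_0$ be the target sample size, and let $\nu$ be the law of $X$ given $S=0$. Define
\[
p_k(x)=\pr(S=k\mid X=x),\qquad q^{(k)}=p_0/p_k,\qquad \pi_a^{(k)}(x)=\pr(A=a\mid X=x,S=k),
\]
with $0/0=0$ and $\pi^{(k)}=\pi_1^{(k)}$. Let $\mu_a^{(k)}(x)$ and $\sigma_{a,k}^2(x)$ be the mean and variance of $Y$ given $X=x$, $S=k$, $A=a$. For an effect measure $m$, put $\tau^{(k)}=m(\mu_0^{(k)},\mu_1^{(k)})$.

The estimand is $\psi=M(\psi_0,\psi_1)$, where $\psi_a=\int\mu_a^{(0)}d\nu$. The function $M$ is continuously differentiable, with gradient $(M_0,M_1)\ne0$ at $(\psi_0,\psi_1)$. One may take $M=m$, but the two scales need not agree.

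\begin{assumption}[Unconfoundedness at the target]\label{a1}
$Y(a)\perp A\mid X,S=0$ for $a=0,1$.
\end{assumption}

This gives $\psi_a=\E\{Y(a)\mid S=0\}$. The source sites may be confounded, since $\tau^{(k)}$ is defined through observed regressions.

\begin{assumption}[Boundedness]\label{a2}
For some $\eta>0$ and all $a,k$, we have $\pi_a^{(k)}\ge\eta$, $p_k\ge\eta p_0$, $\sigma_{a,k}^2\ge\eta$ and $\E(Y^4\mid X,S,A)\le1/\eta$.
\end{assumption}

\begin{assumption}[Smooth effect measure]\label{a3}
The map $m(z,\cdot)$ is injective, with inverse $G(z,\cdot)$. All values of $(\mu_0^{(k)},\tau^{(k)})$ lie in a compact rectangle $\Omega$. On a neighbourhood of $\Omega$, the function $G(z,t)$ is twice continuously differentiable and $\partial_tG\ne0$.
\end{assumption}

The risk difference (RD), the RR and the odds ratio correspond to $G=z+t$, $G=zt$ and $G=zt/(1-z+zt)$. The partial derivatives of $m$ at site $k$ are $m_0^{(k)}=-\partial_zG/\partial_tG$ and $m_1^{(k)}=1/\partial_tG$, evaluated at $(\mu_0^{(k)},\tau^{(k)})$.

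For $k\ge1$, let $\Delta_k=\tau^{(k)}-\tau^{(0)}$ where $p_0>0$, and $\Delta_k=0$ elsewhere. The \emph{compatible region} of site $k$ is
\[
Z_k=\{x:\Delta_k(x)=0\}.
\]
A \emph{pattern} is a tuple $B=(B_1,\dots,B_K)$ of Borel sets, and the true pattern is $Z=(Z_1,\dots,Z_K)$. Set operations on patterns act componentwise. We call $Z$ \emph{open} if each $Z_k$ differs from an open set by a $\nu$-null set. This holds, for instance, if each $Z_k$ has a $\nu$-null boundary or if $X$ is integer valued.

\section{Semiparametric efficiency under known compatibility}\label{sec:eif}
Define the weighted residuals and their conditional variances by
\[
e_a^{(k)}=\frac{I(A=a)(Y-\mu_a^{(k)})}{\pi_a^{(k)}},\quad
\zeta^{(k)}=\sum_am_a^{(k)}e_a^{(k)},\quad
s_{a,k}=\frac{\sigma_{a,k}^2}{\pi_a^{(k)}},\quad
u_k=q^{(k)}\sum_a(m_a^{(k)})^2s_{a,k},
\]
where functions of $x$ are evaluated at $X$. The target-only influence function is $\phi=M_0\phi_0+M_1\phi_1$, with $\phi_a=\alpha^{-1}I(S=0)(\mu_a^{(0)}-\psi_a+e_a^{(0)})$. Site $k\ge1$ supplies the contrast
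\begin{equation}\label{D}
D_k=I(S=0)(\Delta_k-\zeta^{(0)})+I(S=k)q^{(k)}\zeta^{(k)},\qquad \E(D_k\mid X)=p_0\Delta_k.
\end{equation}
For a pattern $B$, define on $\{p_0>0\}$
\[
\bar u_B=\Big(\frac1{u_0}+\sum_{k=1}^K\frac{1_{B_k}}{u_k}\Big)^{-1},\qquad
\lambda_{k,B}=1_{B_k}\frac{\bar u_B}{u_k},\qquad
\beta_a=\frac{m_a^{(0)}s_{a,0}}{u_0},\qquad\beta=M_0\beta_0+M_1\beta_1,
\]
and set these functions to zero elsewhere. They are bounded, and $0\le\lambda_{k,B}\le1$.

\begin{theorem}\label{thm:eif}
Suppose Assumptions \ref{a1}--\ref{a3} hold and $B\subset Z$ up to $\nu$-null sets. In the model that imposes $\Delta_k=0$ on $B_k$ for each $k$, the EIF of $\psi$ and the efficiency bound are
\[
\varphi_B=\phi+\frac{\beta(X)}\alpha\sum_{k=1}^K\lambda_{k,B}(X)D_k,\qquad
\V(B)=\E\phi^2-\frac1\alpha\int\beta^2(u_0-\bar u_B)\,d\nu>0.
\]
If $\beta$ is replaced in $\varphi_B$ by a bounded function $b$, the variance becomes
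\begin{equation}\label{excess}
\V(B)+\frac1\alpha\int(b-\beta)^2(u_0-\bar u_B)\,d\nu.
\end{equation}
\end{theorem}

The bound decreases as $B$ grows, from the target-only value $\V(\emptyset)$ to the \emph{full oracle bound} $\V(Z)$. \citet{cy} combine the EIF of $\psi_1$ with the target-only influence function of $\psi_0$. This amounts to taking $b=M_1\beta_1$ in \eqref{excess}.

\begin{corollary}\label{cor}
That combination has variance $\V(B)+\alpha^{-1}M_0^2\int\beta_0^2(u_0-\bar u_B)\,d\nu$. The excess over $\V(B)$ is strictly positive if $M_0\ne0$, $m_0^{(0)}\ne0$ and some $B_k$ has positive $\nu$-measure. In particular it is positive for the RD, for the RR with positive means and for the odds ratio, as soon as one site is compatible.
\end{corollary}

\begin{remark}
Both gains can be large. Suppose that $M=m$, that all sites have the same distribution with nuisance functions constant in $x$, and that the two arms contribute equally to $u_0$. Let $\alpha=0.1$. Then $\V(\emptyset)=10u_0$, the variance in Corollary~\ref{cor} is $3.25u_0$, and $\V(Z)=u_0$. Now change the effect at every source on one subgroup containing a tenth of the target population. An oracle that selects whole sites is back at $10u_0$, whereas $\V(Z)=1.9u_0$.
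\end{remark}

\section{Heterogeneity-aware federated estimator}\label{sec:fed}
\subsection{Construction}
Fix Borel partitions $\Pi_0=\{\R^d\},\Pi_1,\Pi_2,\dots$, each obtained from the previous one by splitting one cell in two. We require that, for every $x$, the diameter of the cell containing $x$ tends to zero. One choice is to map $\R^d$ homeomorphically onto $(0,1)^d$ and bisect boxes in turn.

A cell $C$ is \emph{compatible for site $k$} if $\nu(C\setminus Z_k)=0$. Let $Z_k^\ell$ be the union of such cells in $\Pi_\ell$, and let $Z_k^\infty=\bigcup_\ell Z_k^\ell$. Thus $Z^0$ is the pattern used by the site-level oracle, and
\[
\V(\emptyset)\ge\V(Z^0)\ge\V(Z^1)\ge\cdots\downarrow\V(Z^\infty)\ge\V(Z).
\]
Every open set is a union of cells, so $Z^\infty=Z$ up to null sets when $Z$ is open.

Choose nondecreasing positive integers $L=L_n\to\infty$ with $L_n=o(n^{1/4})$, and a constant $\bar\beta\ge\max_a\sup|\beta_a|$. Split the sample, independently of the data, into three folds whose sizes differ by at most one. Carry out the following steps for each of the three cyclic assignments of roles to folds.

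\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \emph{Training.} Fit $\wh\pi^{(k)},\wh\mu_0^{(k)},\wh\tau^{(k)},\wh q^{(k)}$ on the first fold, with $\wh q^{(0)}=1$. Set $\wh\mu_1^{(k)}=G(\wh\mu_0^{(k)},\wh\tau^{(k)})$ and $\wh\Delta_k=\wh\tau^{(k)}-\wh\tau^{(0)}$. Define $\wh m_a^{(k)},\wh e_a^{(k)},\wh\zeta^{(k)},\wh D_k$ by substitution.

\item \emph{Selection.} Let $\PP'$ denote the mean over the second fold. For $C\in\Pi_L$ and $k\ge1$, say that $C$ \emph{passes} for site $k$ if
\[
|\wh\delta_{k,C}|\le Ln^{-1/2},\qquad\text{where }\wh\delta_{k,C}=\PP'(1_C\wh D_k).
\]
For $\ell\le L$, let $\wh Z_k^\ell$ be the union of those cells of $\Pi_\ell$ all of whose subcells in $\Pi_L$ pass. On each $C\in\Pi_L$ put
\[
\wh u_k=\frac{\PP'\{1_CI(S=k)(\wh q^{(k)}\wh\zeta^{(k)})^2\}}{\PP'\{1_CI(S=0)\}},\qquad
\wh\beta_a=\frac{\PP'\{1_CI(S=0)\wh e_a^{(0)}\wh\zeta^{(0)}\}}{\PP'\{1_CI(S=0)(\wh\zeta^{(0)})^2\}}.
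\]
Truncate $\wh\beta_a$ to $[-\bar\beta,\bar\beta]$. Replace an undefined $\wh\beta_a$ by $0$, and a zero or undefined $\wh u_k$ by $1$. Define $\wh\lambda_{k,B}$ from the $\wh u_k$ by the formula for $\lambda_{k,B}$. Choose weights $\wh\lambda_k$ by one of the rules below.

\item \emph{Evaluation.} For each observation in the third fold compute
\[
\wh H_a=I(S=0)(\wh\mu_a^{(0)}+\wh e_a^{(0)})+\wh\beta_a\sum_{k=1}^K\wh\lambda_k\wh D_k,\qquad a=0,1.
\]
\end{enumerate}
Every observation is evaluated once. With $(\wh M_0,\wh M_1)$ the gradient of $M$ at $(\wh\psi_0,\wh\psi_1)$, the output is
\begin{equation}\label{out}
\wh\psi_a=\frac1{n_0}\sum_{i}\wh H_{a,i},\qquad
\wh\psi=M(\wh\psi_0,\wh\psi_1),\qquad
\wh\V=\frac n{n_0^2}\sum_i\Big[\sum_a\wh M_a\{\wh H_{a,i}-I(S_i=0)\wh\psi_a\}\Big]^2.
\end{equation}
The three rules for the weights are as follows.
\begin{enumerate}[label=(\roman*)]
\item \emph{Fixed level $\ell$.} Take $\wh\lambda_k=\wh\lambda_{k,\wh Z^\ell}$, and call the estimator $\wh\psi^{[\ell]}$.
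\item \emph{Tolerance $\varepsilon>0$.} Let $\wh\V_\ell$ be the variance estimate \eqref{out} computed on the selection fold alone with the weights $\wh\lambda_{k,\wh Z^\ell}$. Let $F$ equal $1$ on $(-\infty,1+\varepsilon/2]$, equal $0$ on $[1+\varepsilon,\infty)$, and be linear in between. Put $\wh F_{-1}=0$ and $\wh F_\ell=\max_{j\le\ell}F(\wh\V_j/\wh\V_L)$, reading $0/0$ as $1$. Take $\wh\lambda_k=\sum_{\ell=0}^L(\wh F_\ell-\wh F_{\ell-1})\wh\lambda_{k,\wh Z^\ell}$, and call the estimator $\wh\psi^{\varepsilon}$.
\item \emph{Finest level.} Take $\wh\lambda_k=\wh\lambda_{k,\wh Z^L}$, and call the estimator $\wh\psi^{\rm fin}$.
\end{enumerate}
Once the fitted functions have been shared, Steps 2 and 3 need only $O(KL)$ sums from the sites. No search over subsets of sites is involved.

\subsection{Theoretical properties}
Below, expectations of fitted functions are taken over a new observation with the fits held fixed.

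\begin{assumption}[Nuisance estimators]\label{a4}
For each rotation and each $k$:
(i) $\wh\pi_a^{(k)}\ge\eta$, $0\le\wh q^{(k)}\le1/\eta$ and $(\wh\mu_0^{(k)},\wh\tau^{(k)})\in\Omega$;
(ii) $\wh\pi^{(k)},\wh\mu_0^{(k)},\wh\tau^{(k)},\wh q^{(k)}$ are consistent in probability in the norm $\E\{I(S=k)|\cdot|\}$.
\end{assumption}

Suppressing the site superscript, let
\begin{align*}
\rho&=G(\mu_0,\tau)-G(\wh\mu_0,\wh\tau)-\partial_zG(\wh\mu_0,\wh\tau)(\mu_0-\wh\mu_0)-\partial_tG(\wh\mu_0,\wh\tau)(\tau-\wh\tau),\\
\mathcal R_k&=|\wh\pi-\pi|\,(|\wh\mu_0-\mu_0|+|\wh\tau-\tau|)+|\wh q-q|\,|\wh\tau-\tau|+|\rho|.
\end{align*}

\begin{ratecond}[Rate for site $k$ on a set $C$]
In each rotation, $\E\{I(S=k)1_C(X)\mathcal R_k(X)\}=o_p(n^{-1/2})$.
\end{ratecond}

\begin{remark}
We have $\rho=0$ for the RD and $\rho=(\wh\mu_0-\mu_0)(\wh\tau-\tau)$ for the RR. In these cases the four product rates in Assumption 4 of \citet{cy} imply Condition $1^{(k,\R^d)}$, by the Cauchy--Schwarz inequality. For any $m$, it suffices that all $L_2$ errors are $o_p(n^{-1/4})$.
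\end{remark}

Theorems \ref{thm:fixed}--\ref{thm:exact} all assume Assumptions \ref{a1}--\ref{a4} and the target rate, Condition $1^{(0,\R^d)}$. We say that $\wh\psi$ \emph{has influence function} $\varphi$ if
\[
\wh\psi-\psi=\PP_n\varphi+o_p(n^{-1/2})\qquad\text{and}\qquad\wh\V\pto\E\varphi^2,
\]
where $\PP_n$ is the full sample mean. Then $n^{1/2}(\wh\psi-\psi)\dto N(0,\E\varphi^2)$, and Wald intervals have the nominal asymptotic coverage.

\begin{theorem}\label{thm:fixed}
Fix $\ell\ge0$. Suppose Condition $1^{(k,C)}$ holds whenever $C\in\Pi_\ell$ is compatible for site $k$. Then $\pr(\wh Z^\ell=Z^\ell)\to1$, and $\wh\psi^{[\ell]}$ has influence function $\varphi_{Z^\ell}$. It therefore attains the efficiency bound $\V(Z^\ell)$.
\end{theorem}

\begin{remark}
The case $\ell=0$ is the setting of Theorem 8 of \citet{cy}. The variance here is smaller by Corollary~\ref{cor}, and no estimate of a conditional variance function has to be supplied. At an incompatible site the proof uses no rate, no positivity of the true propensity score, and no consistency of $\wh\pi^{(k)}$ or $\wh q^{(k)}$. Their selection argument takes an incompatible site to have a nonzero average discrepancy. This can fail, because a nonzero function can average to zero. Testing on refining cells removes that requirement.
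\end{remark}

The next two theorems reach the full oracle. They impose no lower bound on the nonzero values of $|\Delta_k|$ and no margin condition.

\begin{theorem}\label{thm:eps}
Suppose $Z$ is open, and Condition $1^{(k,C)}$ holds for each cell $C\in\bigcup_\ell\Pi_\ell$ that is compatible for site $k$. Then, for every $\varepsilon>0$, the estimator $\wh\psi^\varepsilon$ has an influence function $\varphi$ with
\[
\V(Z)\le\E\varphi^2\le\min\{\V(Z^0),\,(1+\varepsilon)\V(Z)\}.
\]
\end{theorem}

For exact efficiency, let $\delta_{k,C}=\alpha\int_C\Delta_k\,d\nu$ and define the deterministic set of sample sizes
\[
\mathcal E=\big\{n:\ L_n^{-2}<n^{1/2}|\delta_{k,C}|\le2L_n\ \text{ for some }k\ge1\text{ and }C\in\Pi_{L_n}\big\}.
\]

\begin{theorem}\label{thm:exact}
For every distribution and every $N$,
\begin{equation}\label{thin}
\sum_{n\in\mathcal E,\ n\le N}\frac1n\le K(2L_N+1)(3+6\log L_N).
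\end{equation}
Suppose Condition $1^{(k,\R^d)}$ holds for all $k$, and let $n\to\infty$ outside $\mathcal E$.
\begin{enumerate}[label=(\roman*)]
\item If $Z$ is open, then $\wh\psi^{\rm fin}$ has influence function $\varphi_Z$ and attains $\V(Z)$.
\item For arbitrary $Z$, there are numbers $\V_n$ with $\V(Z)\le\V_n\le\V(Z^\infty)+o(1)$ such that
$(n/\V_n)^{1/2}(\wh\psi^{\rm fin}-\psi)\dto N(0,1)$ and $\wh\V/\V_n\pto1$.
\end{enumerate}
\end{theorem}

\begin{remark}
A set $\mathcal N$ has \emph{logarithmic density} $c$ if $(\log N)^{-1}\sum_{n\in\mathcal N,n\le N}n^{-1}\to c$. If $L_n\log L_n=o(\log n)$, then $\mathcal E$ has logarithmic density zero. Since $L_n$ is at our disposal, the right side of \eqref{thin} can diverge as slowly as we wish. The reason is that a fixed cell is troublesome only while its discrepancy is too small to detect and too large to ignore. That period is short on the logarithmic scale.
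\end{remark}

The loss at an exceptional sample size, or under misspecified source models, is also controlled.

\begin{proposition}\label{prop}
Let $\widetilde\psi_a$ be the target-only estimator obtained by setting all $\wh\lambda_k=0$. Under Assumptions \ref{a2}, \ref{a3} and \ref{a4}(i) alone, each of the three rules gives $\wh\psi_a-\widetilde\psi_a=O_p(L_n^2n^{-1/2})$ along all $n$.
\end{proposition}

\section{Limits of adaptation}\label{sec:neg}
The obstructions already occur for one source, a binary outcome and the RD. Let $S$ be a fair coin, and let $A$ be a fair coin independent of $(X,S)$. Let
\[
\mu_a^{(k)}=\tfrac12+(a-\tfrac12)\tau^{(k)},\qquad f=\tau^{(0)},\quad g=\tau^{(1)},\qquad |f|,|g|\le\tfrac12.
\]
We consider two classes of such distributions.
\begin{itemize}
\item In $\mathcal F_1$, $X$ takes the values $1,2,\dots$, with $\pr(X=x\mid S=1)=2^{-x}$ and $\nu(\{x\})=2^{-x}q(x)$, where $1/2\le q\le2$. Every pattern in this class is open.
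\item In $\mathcal F_2$, $X$ is uniform on $[0,1]$ at both sites, $f$ is a constant $\theta\in[-1/4,1/4]$, and $g$ is measurable.
\end{itemize}
Assumptions \ref{a2}--\ref{a4} and Condition $1^{(k,\R^d)}$ can be met throughout both classes, with the known propensity score. In $\mathcal F_1$, truncated empirical frequencies have squared $L_2$ error $O_p(n^{-1}\log n)$. In $\mathcal F_2$, $q^{(1)}=1$ is known, so $\mathcal R_k=0$, and histogram regression is consistent. Nuisance estimation is therefore not the cause of the following failures.

\begin{theorem}\label{thm:neg}
Let $T_n$ be any sequence of estimators, possibly randomized and with access to the pooled data.
\begin{enumerate}[label=(\roman*)]
\item Suppose that at every $P\in\mathcal F_1$ we have $n^{1/2}(T_n-\psi)\dto N(0,\V(Z))$ along a set of logarithmic density one, which may depend on $P$. Then there are a fixed $P\in\mathcal F_1$ and a set of sample sizes with positive upper density along which $n^{1/2}(T_n-\psi)\to\infty$ in probability.
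\item For every $\varepsilon\in(0,1)$ there is a fixed $P\in\mathcal F_2$ with $\nu(Z_1)\ge1-\varepsilon$, and hence $\V(Z)\le(1+\varepsilon)\V(\emptyset)/2$, such that
\[
\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac1n\,\pr\big(n^{1/2}|T_n-\psi|>1\big)\ \ge\ 2\Phi\{-\V(\emptyset)^{-1/2}\},
\]
where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{theorem}

\begin{remark}
By part (i), no estimator has the limit $N(0,\V(Z))$ along all $n$ at every distribution with an open pattern. So $\varepsilon=0$ is impossible in Theorem~\ref{thm:eps}. A set of positive upper density has an infinite harmonic sum, so no procedure can make the left side of \eqref{thin} bounded at every distribution. Part (i) applies to $\wh\psi^{\rm fin}$ when $L_n$ grows slowly, and shows that the factor $L_n^2$ in Proposition~\ref{prop} cannot be replaced by a constant.

At the distribution in part (ii), $T_n$ has no centred normal limit with variance below $\V(\emptyset)$ along any set of logarithmic density one. Thus openness cannot be deleted from Theorem~\ref{thm:eps} or Theorem~\ref{thm:exact}(i).
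\end{remark}

\section{Discussion}
For any fixed partition, including the choice of whole sites, oracle efficiency holds at every distribution and along all sample sizes. To reach the full oracle, one must give up either an arbitrarily small fraction of the efficiency or an arbitrarily thin set of sample sizes. The first option seems preferable in practice, since it retains asymptotically valid intervals along all $n$ when the pattern is open.

Like the oracle properties that they strengthen, our guarantees are pointwise in the distribution. We do not claim uniform coverage, and the minimax approaches of \citet{aks} and \citet{yao} address a different criterion. We have not studied finite-sample performance, which will depend on the partitions and on $L$.

\newpage
\section*{Supplementary Material}
This supplement proves all the results. We write $Pw=\E w$ with all fitted quantities held fixed, $\|\cdot\|$ for the $L_2(P)$ norm, and $\PP''$ for the mean over the evaluation fold. The letter $c$ denotes constants that do not depend on $n$.

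\section{Technical proofs and details}
\subsection{Proof of Theorem \ref{thm:eif} and Corollary \ref{cor}}
\emph{Variance calculation.} For $\nu$-almost every $x\in B_k\cap B_l$, definition \eqref{D} gives
\[
\E(D_kD_l\mid X=x)=p_0\{u_0+I(k=l)u_k\},\qquad\E(\phi D_k\mid X=x)=-\alpha^{-1}p_0\beta u_0.
\]
Moreover $\sum_l\lambda_{l,B}=1-\bar u_B/u_0$, and $\lambda_{k,B}u_k=\bar u_B$ on $B_k$. Hence, on $B_k$,
\begin{equation}\label{orth}
\E(\varphi_BD_k\mid X)=\alpha^{-1}p_0\beta\{-u_0+(u_0-\bar u_B)+\bar u_B\}=0.
\end{equation}
The same identities give $\E\{(\sum_k\lambda_{k,B}D_k)^2\mid X\}=p_0(u_0-\bar u_B)$. Pythagoras' theorem now yields \eqref{excess} with $\V(B)=\E\varphi_B^2$. Taking $b=0$ gives the formula for $\V(B)$, and taking $b=M_1\beta_1$ gives Corollary~\ref{cor}.

Put $s=\sum_aM_a^2s_{a,0}>0$. We have $\E\phi^2\ge\alpha^{-1}\int s\,d\nu$, and $\beta^2u_0\le s$ by the Cauchy--Schwarz inequality. Therefore $\V(B)\ge\alpha^{-1}\int s\,\bar u_B/u_0\,d\nu>0$.

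\emph{Gradient property.} We use submodels $dP_t=(1+t\xi_t)dP$ in which $\xi_t$ converges uniformly to a bounded score $\xi$. Direct differentiation gives
\[
\dot\mu_a^{(k)}=\E(e_a^{(k)}\xi\mid X,S=k),\qquad\dot\tau^{(k)}=\E(\zeta^{(k)}\xi\mid X,S=k),\qquad\dot\psi=\E(\phi\xi).
\]
Thus $\E(D_k\xi\mid X)=p_0(\dot\tau^{(k)}-\dot\tau^{(0)})$ on $B_k$. This vanishes for a submodel of the restricted model, so $\dot\psi=\E(\varphi_B\xi)$.

\emph{Efficiency.} It remains to show that $\varphi_B$ is an $L_2$ limit of such scores. Let $\epsilon=Y-\mu_A^{(S)}(X)$. We can write $\varphi_B=w(X,S)+w_{A,S}(X)\epsilon$, with bounded coefficients and $\E w=0$. Define
\[
\dot\mu_a^{(k)}=w_{a,k}\sigma_{a,k}^2,\qquad\dot\tau^{(k)}=\sum_am_a^{(k)}\dot\mu_a^{(k)}=\E(\zeta^{(k)}\varphi_B\mid X,S=k).
\]
By \eqref{orth}, $\dot\tau^{(k)}=\dot\tau^{(0)}$ holds $\nu$-almost everywhere on $B_k$. The means
\[
\mu_{0,t}^{(k)}=\mu_0^{(k)}+t\dot\mu_0^{(k)},\qquad
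\mu_{1,t}^{(k)}=G(\mu_{0,t}^{(k)},\tau^{(k)}+t\dot\tau^{(k)})=\mu_1^{(k)}+t\dot\mu_1^{(k)}+O(t^2)
\]
therefore satisfy the restrictions exactly, and the error term is uniform in $x$.

Let $\epsilon_T$ be $\epsilon$ truncated at $\pm T$ and then centred given $(X,S,A)$. The fourth moment bound implies that $\kappa_T=\E(\epsilon_T\epsilon\mid X,S,A)\to\sigma_{A,S}^2$ uniformly as $T\to\infty$. For large fixed $T$ and small $t$,
\[
dP_t=(1+tw)\big\{1+(\mu_{A,t}^{(S)}-\mu_A^{(S)})\,\epsilon_T/\kappa_T\big\}\,dP
\]
is a probability distribution with conditional means $\mu_{a,t}^{(k)}$. Its score $w+\dot\mu_A^{(S)}\epsilon_T/\kappa_T$ converges to $\varphi_B$ in $L_2$ as $T\to\infty$. \qed

\subsection{Auxiliary lemmas}
Assumptions \ref{a1}--\ref{a4} are in force in this subsection, except where stated otherwise.

\begin{lemma}\label{l1}
(a) We have $\E(\wh D_k\mid X)=p_0\Delta_k+r_k$, where $|r_k|\le c(p_k\mathcal R_k+p_0\mathcal R_0)$, and $\E|r_k|\pto0$. Also
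\[
|P\{I(S=0)(\wh\mu_a^{(0)}+\wh e_a^{(0)})\}-\alpha\psi_a|\le c\,\E\{I(S=0)\mathcal R_0\}.
\]
(b) The functions $\wh D_k$, $I(S=k)\wh q^{(k)}\wh\zeta^{(k)}$, $I(S=0)\wh e_a^{(0)}$ and $I(S=0)\wh\mu_a^{(0)}$ have bounded fourth moments. They converge in $\|\cdot\|$, in probability, to their true counterparts. The moment bounds do not use Assumption~\ref{a4}(ii).
\end{lemma}

\begin{proof}
Suppress the site superscript. We have
\[
\E(\wh e_a\mid X,S=k)=(\mu_a-\wh\mu_a)\pi_a/\wh\pi_a=\mu_a-\wh\mu_a+O(|\wh\pi-\pi||\wh\mu_a-\mu_a|),
\]
and $|\wh\mu_1-\mu_1|\le c(|\wh\mu_0-\mu_0|+|\wh\tau-\tau|)$. This proves the last inequality in (a). By the definition of $\rho$,
\[
\wh m_0(\mu_0-\wh\mu_0)+\wh m_1(\mu_1-\wh\mu_1)=\tau-\wh\tau+\wh m_1\rho.
\]
Hence $\E(\wh\zeta^{(k)}\mid X,S=k)=\tau^{(k)}-\wh\tau^{(k)}+O(\mathcal R_k)$. Since $p_kq^{(k)}=p_0$, substitution gives
\[
\E(\wh D_k\mid X)=p_0\Delta_k+p_k(\wh q^{(k)}-q^{(k)})(\tau^{(k)}-\wh\tau^{(k)})+O(p_k\mathcal R_k+p_0\mathcal R_0),
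\]
which is the bound on $r_k$. Because $\mathcal R_k\le c(|\wh\mu_0-\mu_0|+|\wh\tau-\tau|)$, we get $\E|r_k|\pto0$.

Each function in (b) has the form $w_1(X,S,A)+w_2(X,S,A)Y$, with uniformly bounded coefficients that converge in $L_1(P)$ in probability. For the term $I(S=0)\wh\tau^{(k)}$ this uses $p_0\le p_k/\eta$. The conditional moment bound on $Y$ completes the proof.
\end{proof}

\begin{lemma}\label{l2}
Let $\wh w$ be fitted on the training fold, with $\|\wh w\|\le c$. For $\mathbb Q=\PP'$ or $\PP''$,
\[
\max_{C\in\Pi_L}|(\mathbb Q-P)(1_C\wh w)|=O_p(n^{-1/2}),\qquad
\sum_{C\in\Pi_L}|(\mathbb Q-P)(1_C\wh w)|=O_p\{(L/n)^{1/2}\}.
\]
\end{lemma}

\begin{proof}
The cells are disjoint. Given the training fold, $\sum_C\{(\mathbb Q-P)(1_C\wh w)\}^2$ therefore has expectation at most $c/n$. Apply Markov's inequality, and then the Cauchy--Schwarz inequality over the $L+1$ cells.
\end{proof}

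\begin{lemma}\label{l3}
(a) $\sup_B\int|\wh\beta_a\wh\lambda_{k,B}-\beta_a\lambda_{k,B}|\,d\nu\pto0$, where the supremum is over all patterns.

(b) $\nu(\wh Z_k^L\setminus Z_k)\pto0$.
\end{lemma}

\begin{proof}
The cells generate the Borel sets. By martingale convergence, $\E_\nu(v\mid\Pi_L)\to v$ in $L_1(\nu)$ for every bounded $v$.

(a) Suppose that $\|\wh w\|\le c$, that $P|\wh w-w|\pto0$, and that $\E(w\mid X)=p_0v$ with $v$ bounded. On each $C\in\Pi_L$ with $\nu(C)>0$, put $\wh v=\PP'(1_C\wh w)/\{\alpha\nu(C)\}$. By Lemma~\ref{l2},
\[
\alpha\int|\wh v-\E_\nu(v\mid\Pi_L)|\,d\nu\le\sum_C|(\PP'-P)(1_C\wh w)|+P|\wh w-w|\pto0.
\]
So $\wh v\to v$ in $L_1(\nu)$ in probability. By Lemma~\ref{l1}(b), this applies to
\[
w=I(S=0),\qquad w=I(S=k)(q^{(k)}\zeta^{(k)})^2,\qquad w=I(S=0)e_a^{(0)}\zeta^{(0)},
\]
for which $v$ equals $1$, $u_k$ and $m_a^{(0)}s_{a,0}$ respectively. Since $u_k>0$ holds $\nu$-almost everywhere, the ratios $\wh u_k$ and $\wh\beta_a$ converge to $u_k$ and $\beta_a$ in $\nu$-measure, in probability. At a given $x$, the weight $\lambda_{k,B}$ is one of finitely many bounded continuous functions of $(u_0,\dots,u_K)$. This proves (a).

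(b) Lemmas \ref{l1}(a) and \ref{l2} give $\sum_C|\wh\delta_{k,C}-\delta_{k,C}|\pto0$. Therefore
\[
\alpha\int_{\wh Z_k^L}|\Delta_k|\,d\nu\le\frac{(L+1)L}{n^{1/2}}+\sum_C|\wh\delta_{k,C}-\delta_{k,C}|+\alpha\int|\Delta_k-\E_\nu(\Delta_k\mid\Pi_L)|\,d\nu\pto0.
\]
For each $t>0$,
\[
\nu(\wh Z_k^L\setminus Z_k)\le\nu(0<|\Delta_k|\le t)+t^{-1}\int_{\wh Z_k^L}|\Delta_k|\,d\nu.
\]
Let $n\to\infty$ and then $t\downarrow0$.
\end{proof}

\begin{lemma}\label{l4}
Put $\wh h_{a,k}=\wh\beta_a\wh\lambda_k$. Let $h_{a,k}$ be deterministic, uniformly bounded functions, which may depend on $n$ and satisfy $h_{a,k}\Delta_k=0$ $\nu$-almost everywhere. Suppose $\int|\wh h_{a,k}-h_{a,k}|\,d\nu\pto0$ in each rotation. Let $\varphi=\phi+\alpha^{-1}\sum_{a,k}M_ah_{a,k}D_k$.

(a) We have $\wh\V-\E\varphi^2\pto0$. The same holds when $\wh\V$ is computed on the selection fold alone.

(b) If Condition $1^{(0,\R^d)}$ holds and $P(\wh h_{a,k}\wh D_k)=o_p(n^{-1/2})$ for all $a,k$ in each rotation, then $\wh\psi-\psi=\PP_n\varphi+o_p(n^{-1/2})$.
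\end{lemma}

\begin{proof}
Let $H_a=I(S=0)(\mu_a^{(0)}+e_a^{(0)})+\sum_kh_{a,k}D_k$, so that $PH_a=\alpha\psi_a$. Lemma~\ref{l1}(b) and the bound $\E(D_k^2\mid X)\le cp_0$ give $\|\wh H_a-H_a\|\pto0$.

Consider any of $\wh H_0,\wh H_1,I(S=0)$, or a product of two of them. It is a sum of a fixed number of terms. Each term is a bounded function that is constant on the cells of $\Pi_L$, multiplied by a function to which Lemma~\ref{l2} applies. Its means under $\PP'$ and $\PP''$ are therefore within $o_p(1)$ of its mean under $P$, however the cellwise constants depend on the data. This proves (a).

For (b), $\wh H_a$ is fitted without the evaluation fold. Chebyshev's inequality, applied conditionally, gives $(\PP''-P)(\wh H_a-H_a)=o_p(n^{-1/2})$. Lemma~\ref{l1}(a) and the hypotheses give $P(\wh H_a-H_a)=o_p(n^{-1/2})$. Summing over the rotations,
\[
\wh\psi_a-\psi_a=(n/n_0)\,\PP_n\{H_a-I(S=0)\psi_a\}+o_p(n^{-1/2}).
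\]
The result follows from $n_0/n\pto\alpha$ and the delta method.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}
Fix $C\in\Pi_\ell$. If $C$ is not compatible for site $k$, then $\nu(C\setminus Z_k)>0$. Since $\wh Z_k^\ell\subset\wh Z_k^L$, Lemma~\ref{l3}(b) gives $\pr(C\subset\wh Z_k^\ell)\to0$. If $C$ is compatible, Lemmas \ref{l1}(a) and \ref{l2} give
\[
\max_{C'\in\Pi_L,\ C'\subset C}|\wh\delta_{k,C'}|\le O_p(n^{-1/2})+\E(1_C|r_k|)=O_p(n^{-1/2}).
\]
As $L\to\infty$, all these subcells pass with probability tending to one. There are finitely many pairs $(k,C)$, so $\pr(\wh Z^\ell=Z^\ell)\to1$.

On that event, $\wh h_{a,k}$ vanishes outside $Z_k^\ell$. Hence
\begin{equation}\label{bias}
|P(\wh h_{a,k}\wh D_k)|\le\bar\beta\,\E(1_{Z_k^\ell}|r_k|)=o_p(n^{-1/2}).
\end{equation}
By Lemma~\ref{l3}(a), Lemma~\ref{l4} applies with $h_{a,k}=\beta_a\lambda_{k,Z^\ell}$. \qed

\subsection{Proof of Theorem \ref{thm:eps}}
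For each fixed $\ell$, the preceding proof and Lemma~\ref{l4}(a) give $\pr(\wh Z^\ell=Z^\ell)\to1$ and $\wh\V_\ell\pto\V(Z^\ell)$. We have $\wh Z^\ell\subset\wh Z^L$, and $Z^\ell\uparrow Z$ up to null sets because $Z$ is open. Together with Lemma~\ref{l3}(b), this shows that $\nu(\wh Z_k^L\,\triangle\,Z_k)\pto0$ for all $k$. The weights of two patterns differ only where the patterns differ. Lemmas \ref{l3}(a) and \ref{l4}(a) therefore give $\wh\V_L\pto\V(Z)>0$.

Since $\V(Z^\ell)$ is nonincreasing, $\wh F_\ell\pto F_\ell:=F\{\V(Z^\ell)/\V(Z)\}$ for each fixed $\ell$. Choose $\ell^*$ with $\V(Z^{\ell^*})<(1+\varepsilon/2)\V(Z)$. With probability tending to one, $\wh F_{\ell^*}=1$, so only the levels $\ell\le\ell^*$ receive weight. In that case \eqref{bias} holds with $\ell=\ell^*$.

Put $\omega_\ell=F_\ell-F_{\ell-1}\ge0$, with $F_{-1}=0$. These numbers sum to one over $\ell\le\ell^*$. Lemma~\ref{l4}, with $h_{a,k}=\beta_a\sum_{\ell\le\ell^*}\omega_\ell\lambda_{k,Z^\ell}$, gives the influence function $\varphi=\sum_{\ell\le\ell^*}\omega_\ell\varphi_{Z^\ell}$. By convexity, $\E\varphi^2\le\sum_\ell\omega_\ell\V(Z^\ell)$. Every $\V(Z^\ell)$ is at most $\V(Z^0)$, and $\omega_\ell>0$ implies $\V(Z^\ell)<(1+\varepsilon)\V(Z)$. Finally, $\varphi-\varphi_Z$ is orthogonal to $\varphi_Z$ by \eqref{orth}, so $\E\varphi^2\ge\V(Z)$. \qed

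\subsection{Proof of Theorem \ref{thm:exact}}
The partitions $\Pi_0,\dots,\Pi_{L_N}$ contain $2L_N+1$ distinct cells. Suppose a pair $(k,C)$ places some $n\le N$ in $\mathcal E$. Then $\delta_{k,C}\ne0$ and
\[
t<n\le4L_N^6\,t,\qquad\text{where }t=L_N^{-4}\delta_{k,C}^{-2}.
\]
The sum of $1/n$ over this range is at most $1+\log(4L_N^6)\le3+6\log L_N$. This proves \eqref{thin}.

Now let $n\to\infty$ outside $\mathcal E$. Let $B_{k,n}$ be the union of the cells $C\in\Pi_L$ with $n^{1/2}|\delta_{k,C}|\le L^{-2}$. Every other cell has $n^{1/2}|\delta_{k,C}|>2L$. By Lemmas \ref{l1}(a) and \ref{l2} and the rate conditions,
\[
\max_{k,C}|\wh\delta_{k,C}-\delta_{k,C}|=O_p(n^{-1/2}).
\]
So $\wh Z^L$ equals the deterministic pattern $B_n=(B_{1,n},\dots,B_{K,n})$ with probability tending to one. On that event, since $\wh h_{a,k}$ is constant on cells,
\[
|P(\wh h_{a,k}\wh D_k)|\le\bar\beta\sum_{C\subset B_{k,n}}|\delta_{k,C}|+\bar\beta\,\E|r_k|
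\le\frac{\bar\beta(L+1)}{L^2n^{1/2}}+o_p(n^{-1/2})=o_p(n^{-1/2}).
\]

Put $B_n'=B_n\cap Z$. Lemma~\ref{l3}(b) gives $\nu(B_{k,n}\setminus Z_k)\to0$. By Lemma~\ref{l3}(a), Lemma~\ref{l4} therefore applies with $h_{a,k}=\beta_a\lambda_{k,B_n'}$. It yields
\[
\wh\psi^{\rm fin}-\psi=\PP_n\varphi_{B_n'}+o_p(n^{-1/2}),\qquad\wh\V-\V_n\pto0,\qquad\text{where }\V_n=\V(B_n').
\]
Compatible cells have $\delta_{k,C}=0$, so $Z^L\subset B_n'\subset Z$ up to null sets. Hence $0<\V(Z)\le\V_n\le\V(Z^L)\to\V(Z^\infty)$. The $\varphi_{B_n'}$ have bounded fourth moments, and Lyapunov's theorem gives (ii). If $Z$ is open, then $\nu(Z_k\setminus Z_k^L)\to0$. Thus $\|\varphi_{B_n'}-\varphi_Z\|\to0$, which gives (i). \qed

\subsection{Proof of Proposition \ref{prop}}
Under each rule, $\wh h_{a,k}$ is constant on cells, bounded by $\bar\beta$, and zero on cells that do not pass for site $k$. By Lemma~\ref{l2},
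\[
|\PP''(\wh h_{a,k}\wh D_k)|\le\bar\beta\Big\{\frac{(L+1)L}{n^{1/2}}+\sum_C|(\PP''-\PP')(1_C\wh D_k)|\Big\}=O_p(L^2n^{-1/2}).
\]
Sum over sites and rotations, and use $n/n_0=O_p(1)$. \qed

\subsection{Proof of Theorem \ref{thm:neg}}
Let $U=(2A-1)(2Y-1)$. In both classes, the conditional density of $(A,Y)$ with respect to the uniform distribution on $\{0,1\}^2$ is $1+U\tau^{(S)}(X)$. We have $\zeta^{(k)}=U-\tau^{(k)}$ and $\beta=1$. Identifying $Z$ with $Z_1$, Theorem~\ref{thm:eif} gives
\begin{equation}\label{simple}
\varphi_Z=2I(S=0)(f-\psi)+2\{I(S=0)1_{Z^c}+p_01_Z\}(U-f).
\end{equation}
In $\mathcal F_2$, it also gives $\V(\emptyset)=2(1-\theta^2)$ and $\V(Z)=(1-\theta^2)\{2-\nu(Z)\}$. Any randomization used by $T_n$ is treated as an extra observation with a fixed distribution.

We will use the following fact. For fixed $n$ and $\gamma$, the probabilities of $\{n^{1/2}(T_n-\psi)>\gamma\}$ and $\{n^{1/2}|T_n-\psi|>\gamma\}$ are lower semicontinuous under joint convergence of $\psi$ and of $P$ in total variation. This holds because the inequalities are strict.

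\begin{lemma}\label{l5}
Let $(Q_t)$ be a family of mutually absolutely continuous distributions, indexed by an open interval, with $\psi(Q_t)=t$. Suppose it is differentiable in quadratic mean with score $\varphi_t/V_t$, where $V_t=Q_t\varphi_t^2>0$. Fix $\gamma>0$ and a compact subinterval $J$. Define
\[
E_{n,t}=\{n^{1/2}(T_n-t)>\gamma\},\quad a_n^+(t)=Q_t^n(E_{n,t}),\quad a_n^-(t)=Q_t^n\{n^{1/2}(T_n-t)\le-\gamma\},
\]
and $W_{n,t}=n^{1/2}\PP_n\varphi_t$. There are functions $y_n:J\to[0,2]$ with
\begin{equation}\label{test}
\int_Jy_n(t)\,dt=\int_J\{a_n^+(t)+a_n^-(t)-2\Phi(-\gamma V_t^{-1/2})\}\,dt+o(1).
\end{equation}
For fixed $t$, we have $Q_t^n(E_{n,t}\,\triangle\,\{W_{n,t}>\gamma\})\to0$ along any sequence of $n$ on which $y_n(t)\to0$.
\end{lemma}

\begin{proof}
Let $t'=t+2\gamma n^{-1/2}$ and $\Lambda=dQ_{t'}^n/dQ_t^n$. Differentiability in quadratic mean implies the expansion
\[
\log\Lambda=(2\gamma/V_t)(W_{n,t}-\gamma)+o_p(1)
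\]
under $Q_t$ \citep[Theorem 7.2]{vdv}, and $W_{n,t}\dto N(0,V_t)$. Consequently $Q_t^n\min(1,\Lambda)\to2\Phi(-\gamma V_t^{-1/2})$. Since $a_n^-(t')=Q_{t'}^n(E_{n,t}^c)$, we may define
\[
y_n(t)=a_n^+(t)+a_n^-(t')-Q_t^n\min(1,\Lambda)=Q_t^n\big[\,|1-\Lambda|\,I(E_{n,t}\,\triangle\,\{\Lambda>1\})\big]\ge0.
\]
Replacing $a_n^-(t')$ by $a_n^-(t)$ changes the integral over $J$ by $O(n^{-1/2})$. Dominated convergence then gives \eqref{test}. The limit law of $\Lambda$ has no atom at $1$, so $y_n(t)\to0$ forces $Q_t^n(E_{n,t}\,\triangle\,\{\Lambda>1\})\to0$. The expansion of $\log\Lambda$ gives the last claim.
\end{proof}

\paragraph{Proof of part (i).}
Equip $\mathcal F_1$ with the supremum distance between the parameters $(q,f,g)$. This space is complete, and convergence in it implies convergence of $\psi$ and convergence in total variation. Say that $P\in\mathcal F_1$ has \emph{type $j$} if the bounds on $q,f,g$ hold strictly, these functions are constant on $\{x\ge j\}$, and $Z=\{x\ge j\}$. The distribution with $q=1$ and $f=g=0$ has type $1$. Let $I_i$ be the set of integers in $[2^i,2^{i+1})$.

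\emph{Claim.} Every neighbourhood of a distribution $P_j$ of type $j$ contains a distribution $P_{j+1}$ of type $j+1$ with the following property. For some $i$, which can be taken arbitrarily large,
\begin{equation}\label{hump}
P_{j+1}^n\{n^{1/2}(T_n-\psi)>j\}>1-1/j\quad\text{for at least half of the }n\in I_i.
\end{equation}

We first construct a least favourable path. With $Z=\{x\ge j\}$ held fixed, start at $P_j$ and solve
\[
\dot q=\frac{2q(f-\psi)}{\V(Z)},\qquad
\dot f=\frac{2(1-f^2)(1_{Z^c}+p_01_Z)}{\V(Z)},\qquad
\dot g=1_Z\dot f,
\]
where $\psi=\sum_x2^{-x}q(x)f(x)$ and $p_0=q/(1+q)$, and all quantities are evaluated at the current parameters. The parameters depend on $x$ only through $\min(x,j)$, so this is a smooth finite-dimensional system. It preserves $\sum_x2^{-x}q(x)=1$. For a short time its solution $Q_t$ has type $j$.

Because $U/(1+Uf)=(U-f)/(1-f^2)$, formula \eqref{simple} shows that the score is $\varphi_t/V_t$, where $\varphi_t=\varphi_Z$ and $V_t=\V(Z)$ at $Q_t$. It follows that $\dot\psi=1$, and we index the path so that $\psi(Q_t)=t$. Apply Lemma~\ref{l5} with $\gamma=j$ and a compact interval $J$ of positive length, so short that all $Q_t$ with $t\in J$ lie in the interior of the given neighbourhood.

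We next find sample sizes at which $T_n$ behaves like the efficient estimator. By hypothesis, for each $t$ the integrand on the right of \eqref{test} tends to zero along a set of logarithmic density one. Dominated convergence gives
\[
\frac1{\log N}\sum_{n\le N}\frac1n\int_Jy_n(t)\,dt\to0.
\]
Let $\bar y_i(t)$ be the average of $y_n(t)$ over $I_i$. Since $2^{-i}\le2/n$ on $I_i$, we get $\liminf_i\int_J\bar y_i(t)\,dt=0$. By Fatou's lemma, some $t\in J$ has $\bar y_i(t)\to0$ along a subsequence of $i$. Fix this $t$ and this subsequence. The set $\mathcal N_i=\{n\in I_i:y_n(t)\le2\bar y_i(t)\}$ contains at least half of $I_i$. By Lemma~\ref{l5},
\begin{equation}\label{close}
\max_{n\in\mathcal N_i}Q_t^n(E_{n,t}\,\triangle\,\{W_{n,t}>j\})\to0.
\end{equation}

Finally we perturb the source. Fix $h>0$, and obtain $P^{(i)}$ from $Q_t$ by adding $h2^{-i/2}$ to the single value $g(j)$. For large $i$, this distribution has type $j+1$, lies in the given neighbourhood, and still has $\psi=t$. Its $\chi^2$ divergence from $Q_t$ is at most $h^22^{-i}$. For $n\in I_i$, the likelihood ratio of $n$ observations therefore has second moment at most $\exp(2h^2)$. By the Cauchy--Schwarz inequality, \eqref{close} also holds with $P^{(i)}$ in place of $Q_t$.

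By \eqref{simple}, $P^{(i)}\varphi_t=\kappa h2^{-i/2}$, where $\kappa=2p_0(j)\pr(X=j,S=1)>0$. Under $P^{(i)}$ and for $n\in I_i$, the statistic $W_{n,t}$ thus has mean at least $\kappa h$ and variance at most $\sup\varphi_t^2$. By Chebyshev's inequality we can choose $h$, independently of $i$, so that $W_{n,t}>j$ has probability greater than $1-1/(2j)$. For large $i$ in the subsequence, $P_{j+1}=P^{(i)}$ then satisfies \eqref{hump}. This proves the claim.

By lower semicontinuity, the finitely many inequalities in \eqref{hump} remain true on a closed ball around $P_{j+1}$. Apply the claim repeatedly, with increasing indices $i$, choosing each closed ball inside the interior of the previous one and letting the radii tend to zero. The common point of the balls is a distribution $P\in\mathcal F_1$ that satisfies \eqref{hump} for every $j$. The sample sizes involved form a set of upper density at least $1/4$. Along this set, $n^{1/2}(T_n-\psi)\to\infty$ in probability under $P$.

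\paragraph{Proof of part (ii).}
Write $P_{\theta,g}$ for the members of $\mathcal F_2$, with the complete metric inherited from $\R\times L_1[0,1]$. The function
\[
R_N(\theta,g)=\frac1{\log N}\sum_{n\le N}\frac1nP_{\theta,g}^n\big(n^{1/2}|T_n-\theta|>1\big)-2\Phi\big[-\{2(1-\theta^2)\}^{-1/2}\big]
\]
is lower semicontinuous. For fixed $g$, the family $\theta\mapsto P_{\theta,g}$ has score $\phi/\V(\emptyset)$. Apply Lemma~\ref{l5} with $\gamma>1$, use $y_n\ge0$, and let $\gamma\downarrow1$. For every compact interval $J\subset(-1/4,1/4)$ we obtain
\begin{equation}\label{bayes}
\liminf_{N\to\infty}\int_JR_N(\theta',g)\,d\theta'\ge0.
\end{equation}

Call $(\theta,g)$ \emph{admissible} if $|\theta|<1/4$ and $Z=\{g=\theta\}$ has $\nu(Z)>1-\varepsilon$. We show that, for each $j$, every neighbourhood of an admissible pair contains an admissible pair at which $R_N>-1/j$ for some $N>j$.

Apply \eqref{bayes} to a short interval just to the left of $\theta$. This gives $N>j$ and $\theta'<\theta$, as close to $\theta$ as we like, with $R_N(\theta',g)>-1/j$. Put $\kappa=(\theta-\theta')/(1/2-\theta')$, so that $(1-\kappa)\theta'+\kappa/2=\theta$. For a positive integer $r$, let $\Gamma_r$ be the set of $x\in[0,1]$ for which the fractional part of $rx$ is less than $\kappa$. Define
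\[
g_r=g\ \text{ on }Z^c,\qquad g_r=\tfrac12\ \text{ on }Z\cap\Gamma_r,\qquad g_r=\theta'\ \text{ on }Z\setminus\Gamma_r.
\]
As $r\to\infty$, we have $1_{\Gamma_r}\to\kappa$ in the weak-$*$ topology of $L_\infty$. Hence $g_r\to g$ in that topology, and $\nu(Z\setminus\Gamma_r)\to(1-\kappa)\nu(Z)$.

The density of $n$ observations is $\prod_i\{1+U_i\tau^{(S_i)}(X_i)\}$. Its factors are uniformly bounded functions of distinct variables, and linear combinations of product functions are dense in $L_1$. So this density also converges weak-$*$. The probability of every fixed event therefore converges, and $R_N(\theta',g_r)\to R_N(\theta',g)$. Also $\int|g_r-g|\,d\nu\le\theta-\theta'+\kappa$. For $\theta'$ close to $\theta$ and $r$ large, the pair $(\theta',g_r)$ is thus admissible, lies in the given neighbourhood, and has $R_N>-1/j$.

Start from $(0,0)$ and use nested closed balls as in part (i). We obtain admissible pairs $(\theta_j,g_j)\to(\theta,g)$ and integers $N_j\to\infty$ with $R_{N_j}(\theta,g)>-1/j$ for all $j$. Hence $\limsup_NR_N(\theta,g)\ge0$. Since $g_j-\theta_j\to g-\theta$ in measure, we have $\nu(|g-\theta|\le t)\ge1-\varepsilon$ for every $t>0$. Letting $t\downarrow0$ gives $\nu(g=\theta)\ge1-\varepsilon$, as required. \qed

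\end{document}
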